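# The domain length of the one-dimensional Kac–Hopfield model

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider the Hopfield chain with interaction range $\gamma^{-1}$ and $M\ge3$ patterns, for every $\beta>1$ and under the sole growth condition $\gamma M\to0$. Bovier, Gayrard and Picco controlled its overlap profiles over $o(\gamma^{-2})$ sites, predicted that jumps appear on the scale $\gamma^{-2}$, and left their existence open. We prove that jumps exist and that their scale is $\gamma^{-3}/(M\ln M)$. We also identify the scaling limit, including its constant. For fixed $M$ the retrieved pattern converges to the ground state of a Potts chain in Brownian random fields. For $M\to\infty$ the jumps become equally spaced.

## 1. Introduction

A one-dimensional system with a weak, long-range interaction looks locally like its mean-field version but has no long-range order. The basic question is how far a mean-field phase extends and what ends it. In the ferromagnetic Kac chain it is ended by entropy, after an exponentially large distance [COP1]. In a random field it is ended by the Imry–Ma mechanism [IM], after about $\gamma^{-2}$ sites, and the interfaces can be read off a Brownian path [COP2, COPV]. Related results for the nearest-neighbour chain are in [CGH]. The random field Potts chain is studied numerically and heuristically in [PAR].

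Bovier, Gayrard and Picco [BGP] treated the Kac–Hopfield chain. Their main result, Theorem 6.15, states that for $\gamma M\to0$ a typical overlap profile has at most one jump in a given stretch of $o(\gamma^{-2})$ sites. They argued that $\gamma^{-2}$ should be the true scale. They also pointed out that, without lower bounds on free energy fluctuations, they could not produce a jump on any scale. I know of no later improvement. The present paper determines the fluctuations to leading order, and with them the profiles.

We first fix the model. Let $\xi_i=(\xi_i^1,\dots,\xi_i^M)$, $i\in\mathbb Z$, have independent symmetric $\pm1$ entries, with law $\mathbb P$. With $J=\mathbb 1_{[-1/2,1/2]}$, the formal Hamiltonian is
$$H(\sigma)=-\frac12\sum_{i\ne j}\gamma J(\gamma(i-j))\,(\xi_i\cdot\xi_j)\,\sigma_i\sigma_j,\qquad\sigma_i=\pm1.$$
Throughout, $\beta>1$ is fixed, $M=M(\gamma)\ge3$ and $\gamma M\to0$. For $M\le2$ the model is gauge equivalent to one or two independent ferromagnets. To avoid rounding, $N=\gamma^{-1}$ is a power of two.

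The interaction is bounded and of finite range. Hence there is a unique Gibbs measure $\mathcal G=\mathcal G[\xi]$, and it is the limit of the measures with free boundary conditions. The joint law $\mathbf P$ of $(\xi,\sigma)$ is translation invariant.

Lengths are measured in units of $N$ sites, so site $i$ occupies $(\gamma(i-1),\gamma i]$. A *cell* is an interval $(t,t+1]$ with $t\in\mathbb Z$. Let $\ell$ be the power of two in $[\sqrt{MN},2\sqrt{MN})$ and put $\delta=\ell/N$. Then $M/\ell\le\delta\to0$. We divide each cell into *blocks* $x$ of $\ell$ sites. The *overlap profile* $m$ is the step function equal to $\ell^{-1}\sum_{i\in x}\xi_i\sigma_i$ on $x$.

Let $a>0$ solve $a=\tanh\beta a$, and put $\kappa=\beta(1-a^2)<1$. The mean-field equilibria form the set $\mathcal P=\{\pm ae^\mu:\mu\le M\}$. For $0<\zeta\le a/4$, a cell $u$ has *$\zeta$-label* $p\in\mathcal P$ if $\|m-p\|_{L^2(u)}\le\zeta$, and label $0$ if there is no such $p$. An integer is *unbroken* if its two adjacent cells have the same nonzero label, and *broken* otherwise.

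Two constants enter the result. Let $\psi(h)=\mathbb E\ln\cosh(\xi_0\cdot h)$, with Legendre transform $\psi^*$, and put
$$f_0=\tfrac\beta2a^2-\ln\cosh\beta a,\qquad f(z)=\psi^*(z)-\tfrac\beta2|z|^2-f_0,$$
$$\mathcal F_I(z)=\int_If(z(r))\,dr+\frac\beta4\iint_{I^2}J(r-r')|z(r)-z(r')|^2\,dr\,dr'.$$
The surface tension $\tau=\tau_M$ is the infimum of $\mathcal F_{\mathbb R}(z)$ over measurable $z:\mathbb R\to\mathbb R^M$ equal to $ae^1$ near $-\infty$ and to $ae^2$ near $+\infty$. It is nonincreasing in $M$ and has a positive limit (Lemma 3.1). The second constant and the length scale are
$$\varsigma^2=\frac{\beta^2a^4}{2}\sum_{k\ge2}(k-1)\kappa^{k-2}J^{*k}(0),\qquad \mathcal L=\frac{2\tau^2}{\varsigma^2}\,\frac{\gamma^{-2}}{(M-2)\ln M}.\tag{1.1}$$
Note that $cN/\ln N\le\mathcal L\le CN^2$.

The heuristic reason for (1.1) is as follows. A random field of order $\sqrt N$ per cell would give the scale predicted in [BGP]. However, the free energy of pattern $\mu$ is an even function of each sequence $(\xi_i^\mu\xi_i^\nu)_i$, so it has no linear term. Its leading random part is quadratic, of order $\sqrt M$ per cell. The best of many patterns therefore gains about $\varsigma\sqrt{2Mt\ln M}$ on a length $t$, while a jump costs $\tau N$. The net gain per unit length is largest at $t\approx\mathcal L$. The quadratic mechanism was found by Külske [K] in the mean-field model with finitely many patterns.

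The main results, stated precisely in Theorems 6.2 and 6.3 and Corollary 6.4, can be summarized as follows.

*(i) With probability tending to one, the profile has no jump in a given interval of length $o(\mathcal L)$. In an interval much longer than $\mathcal L$, the number of changes of pattern diverges in probability.*

*(ii) If $M$ is fixed, the index of the retrieved pattern converges on the scale $\mathcal L$ to the unique ground state of a Brownian Potts chain. It is asymptotically determined by the disorder.*

*(iii) If $M\to\infty$, the set of jumps, divided by $\mathcal L$, converges in law to a uniformly shifted copy of $\mathbb Z$.*

For fixed $M$ this replaces $\gamma^{-2}$ sites by the sharp scale $\gamma^{-3}$. It also shows that the statement in [BGP] needs a correction in the narrow range $\gamma M\ln M\to\infty$; see Section 7.

Sections 2 and 3 contain the block approximation and large deviation estimates in bounded volumes. Section 4 introduces the free energy of a single phase. Section 5, the main step, identifies its fluctuations by computing its gradient with respect to the disorder. Section 6 derives the results on profiles, using labels and contours in the manner of [COP1, BGP, COPV]. Appendix A treats the limiting ground state.

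**Conventions.** The constants $c,C$ depend only on $\beta$. Other parameters, such as $\epsilon$ and $\zeta$, are fixed before $\gamma\downarrow0$, and estimates are asserted for small $\gamma$. Terms $o(\cdot)$ are uniform in positions, pattern indices and $\xi\in\Omega$, with $\Omega$ defined in Section 2. Intervals carrying spins are unions of cells. We write $\|\cdot\|_F$ for the Frobenius norm.

We use four standard results. In the first three, $\xi$ is a vector of independent signs.

* **(H1)** [RV] $\mathbb P[|\xi^TB\xi-\operatorname{tr}B|>t]\le2\exp(-c\min\{t^2/\|B\|_F^2,\,t/\|B\|\})$.
* **(H2)** [O, Ch. 9] A polynomial $Y(\xi)$ of degree at most $d$ satisfies $\|Y\|_q\le(q-1)^{d/2}\|Y\|_2$ for $q\ge2$, and hence $\|Y\|_2\le3^d\|Y\|_1$.
* **(H3)** [BBLM, Thm. 2] For any $Y(\xi)$ and $q\ge2$, $\|Y-\mathbb EY\|_q\le C\sqrt q\,\||\nabla Y|\|_q$, where $\nabla_kY=\frac12(Y|_{\xi_k=1}-Y|_{\xi_k=-1})$.
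* **(H4)** [CCK, Prop. 2.1] Let $Y_1,\dots,Y_n$ be i.i.d. centered vectors in $\mathbb R^M$ whose coordinates have variance one and satisfy $\mathbb Ee^{|Y_1^\mu|/b}\le2$. The law of $n^{-1/2}\sum_kY_k$ and the centered Gaussian law with the same covariance differ on every rectangle by at most $C(b)(n^{-1}\ln^7(Mn))^{1/6}$.

## 2. Block approximation

Until Section 6.2 all intervals lie in the window $\mathcal W=(-N^3,N^3]$. Set
$$K_{ij}=\gamma\mathbb 1_{\{0<|i-j|\le N/2\}},\qquad\bar K_{ij}=\gamma\delta^{-2}\int_{x(i)}\int_{x(j)}J(r-r')\,dr\,dr',$$
where $x(i)$ is the block containing $i$. Both matrices are symmetric and stochastic. The entries of $K-\bar K$ are bounded by $\gamma$. They vanish unless $i=j$ or the centers of $x(i)$ and $x(j)$ are exactly $1/2$ apart. Put
$$A_{ij}=K_{ij}\,\xi_i\cdot\xi_j,\qquad D_{ij}=(K-\bar K)_{ij}\,\xi_i\cdot\xi_j,\qquad\psi_x(h)=\ell^{-1}\sum_{i\in x}\ln\cosh(\xi_i\cdot h).$$

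**Lemma 2.1:** *Fix $\epsilon\in(0,1]$. With probability at least $1-e^{-c(\epsilon)\ell}$, the restriction of $D$ to $\mathcal W$ has norm at most $C\delta$, and every block in $\mathcal W$ satisfies*
$$\Big\|\ell^{-1}\sum_{i\in x}\xi_i\xi_i^T-\mathrm{Id}\Big\|\le\epsilon,\tag{2.1}$$
$$|\psi_x(h)-\psi(h)|\le\epsilon|h|\quad\text{for all }h,\tag{2.2}$$
$$\ell^{-1}\sum_{i\in x}(|\xi_i\cdot\theta|-4/\epsilon)_+^2\le\epsilon^2\quad\text{for all unit vectors }\theta.\tag{2.3}$$

**Proof:** There are polynomially many blocks and $\ell\ge\sqrt N$, so it suffices to treat one block or one pair of blocks.

For a fixed bounded vector, each empirical average above has i.i.d. sub-exponential terms. By Bernstein's inequality, a fixed deviation from its mean has probability exponentially small in $\ell$. A net of fixed mesh in a fixed ball has $e^{O(M)}=e^{o(\ell)}$ points. A $1/4$-net of the sphere thus gives (2.1).

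Given (2.1), both $\psi_x$ and the square root of the left side of (2.3) are $2$-Lipschitz. The mean in (2.3) is at most $3\epsilon^2/16$, because $\mathbb E(\xi_0\cdot\theta)^4\le3$. Finer nets therefore give (2.3), and also $|\psi_x-\psi|\le\epsilon^2/2$ on $\{|h|\le4/\epsilon\}$. This proves (2.2) for $\epsilon\le|h|\le4/\epsilon$. For smaller $h$, use $0\le\psi,\psi_x\le|h|^2$. For larger $h$, compare with the point of norm $4/\epsilon$ on the same ray, using $0\le|t|-\ln\cosh t\le\ln2$.

The diagonal entries of $D$ have modulus $\gamma M\le\delta$. Let $w,w'$ be unit vectors supported on two distinct blocks. Then $w^TDw'$ is a centered quadratic form in $\xi$, with operator norm at most $\gamma$ and squared Frobenius norm at most $M\gamma^2$. By (H1) and $M\le\ell$, its modulus exceeds $t\delta$ with probability at most $2e^{-ct\ell}$ for $t\ge1$. Take $t$ large and use $1/4$-nets with $9^\ell$ points. Each row of blocks of $D$ contains only two nonzero off-diagonal blocks, so the norm bound follows. ♢

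Let $\Omega$ be the intersection of these events for $\epsilon=1,\frac12,\dots,\frac1{k_\gamma}$, where $k_\gamma\to\infty$ so slowly that $\mathbb P[\Omega^c]\le e^{-N^{1/3}}$. On $\Omega$ we have $|m|\le2$.

For a scalar sequence $w$, define the vector sequences
$$(U^*w)_i=\ell^{-1}\sum_{j\in x(i)}\xi_jw_j,\qquad(Ew)_i=\sum_j(K-\bar K)_{ij}\xi_jw_j.$$
If $v$ is constant on blocks, the adjoint of $U^*$ acts as $(Uv)_i=\xi_i\cdot v_i$. We have
$$K(\xi w)=\bar KU^*w+Ew,\qquad A=U\bar KU^*+D.$$
On $\Omega$, after restriction to any interval $I$,
$$\|U\|\le2,\quad\|D\|+\|E\|+\|K-\bar K\|\le C\delta,\quad\|D\|_F^2+\|E\|_F^2\le C\delta M|I|,\quad|(E\sigma)_i|\le C\delta.\tag{2.4}$$
Indeed, each row of $K-\bar K$ meets at most three blocks, and (2.1) gives $|\sum_{j\in x}w_j\xi_j|^2\le2\ell\sum_{j\in x}w_j^2$ and $\sum_{j\in x}(\xi_i\cdot\xi_j)^2\le2\ell M$.

We add a boundary term to the energy of an interval:
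$$\mathcal E_I(\sigma)=\frac12\sum_{i,j\in I}A_{ij}\sigma_i\sigma_j+\frac N2\int_I\int_{I^c}J(r-r')|m(r)|^2\,dr'\,dr.$$
This depends only on the spins and the disorder in $I$. For a set $\mathcal A$ of configurations in $I$, put
$$Z_I(\mathcal A)=e^{f_0N|I|}\,2^{-N|I|}\sum_{\sigma\in\mathcal A}e^{\beta\mathcal E_I(\sigma)}.$$
Expanding the square gives
$$\mathcal E_I=\frac N2\int_I|m|^2-\frac N4\iint_{I^2}J(r-r')|m(r)-m(r')|^2+\frac12\sum_{i,j\in I}D_{ij}\sigma_i\sigma_j.\tag{2.5}$$
Hence, if $I$ and $I'$ meet at the integer $t$, then on $\Omega$
$$\beta\mathcal E_{I\cup I'}=\beta\mathcal E_I+\beta\mathcal E_{I'}-NB_t+O(\delta N),\qquad B_t=\frac\beta2\iint_{r<t<r'}J(r-r')|m(r)-m(r')|^2.\tag{2.6}$$
Here $0\le B_t\le C$, and $B_t\le C\zeta^2$ if $t$ is $\zeta$-unbroken. Thus *cutting* at any integer gives an upper bound up to a factor $e^{o(N)}$. *Gluing* at an unbroken integer gives a lower bound up to a factor $e^{-C\zeta^2N}$.

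## 3. Large deviations in bounded volumes

**Lemma 3.1:** *We have $f=0$ on $\mathcal P$ and $f(z)\ge c\operatorname{dist}(z,\mathcal P)^2$. If $|I|\in\{1,2\}$, then*
$$\mathcal F_I(z)\ge c\min_{p\in\mathcal P}\|z-p\|_{L^2(I)}^2.\tag{3.1}$$
*Moreover $c\le\tau_{M+1}\le\tau_M\le C$.*

**Proof:** Since $\nabla\psi(\beta p)=p$ for $p\in\mathcal P$, we get $f(p)=0$. The function $\frac\beta2t^2-\ln\cosh\beta t-f_0$ has nondegenerate minima $0$ at $\pm a$, is positive elsewhere, and grows quadratically. Taking $h=\beta z$ in the definition of $\psi^*$ therefore gives $f(z)\ge c\,\mathbb E(|\xi_0\cdot z|-a)^2$.

We bound this as in the Friedgut–Kalai–Naor theorem [O, Ch. 9]. Put $Y=(\xi_0\cdot z)^2-a^2$, $\rho=|z|$ and $b=\max_\mu|z^\mu|$. By (H2) and the Cauchy–Schwarz inequality, $\mathbb EY^2\le C(\rho+a)^2f(z)$. Also
$$\mathbb EY^2\ge(\rho^2-a^2)^2+2\rho^2(\rho^2-b^2),\qquad\operatorname{dist}(z,\mathcal P)^2=(\rho-a)^2+2a(\rho-b).$$
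For $\rho\ge a/2$, compare term by term. For $\rho<a/2$, use $\operatorname{dist}(z,\mathcal P)^2\le5(\rho-a)^2$.

For $|I|\le2$, join $r$ to $r'$ by four equal steps. The Cauchy–Schwarz inequality and a change of variables give
$$\iint_{I^2}|z(r)-z(r')|^2\le64\iint_{I^2}J(r-r')|z(r)-z(r')|^2.$$
So $\mathcal F_I$ controls the squared $L^2$ distance of $z$ from its mean $\bar z$. Together with $\operatorname{dist}(\bar z,\mathcal P)\le|\bar z-z(r)|+\operatorname{dist}(z(r),\mathcal P)$, this proves (3.1).

Every profile in the definition of $\tau$ has an $a/4$-broken integer, so (3.1) gives $\tau\ge c$. A step profile gives $\tau\le C$. Appending a zero coordinate leaves $\psi^*$ unchanged, which gives monotonicity. ♢

**Lemma 3.2:** *Fix $|I|$ and $\rho>0$. The following hold on $\Omega$.*

*(i) For any $\mathcal A$, $\ln Z_I(\mathcal A)\le-N\inf\mathcal F_I(z)+o(N)$. The infimum is over all $z$ within $L^2$ distance $\rho$ of the profile of some $\sigma\in\mathcal A$.*

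*(ii) Let $z$ be a fixed profile with values in $\mathbb R^{M_0}\subset\mathbb R^M$ and $\mathcal F_I(z)<\infty$. Then $\ln Z_I(\|m-z\|_{L^2(I)}\le\rho)\ge-N\mathcal F_I(z)-o(N)$. This is uniform under integer translations and signed permutations of the coordinates.*

**Proof:** The last term in (2.5) is $o(N)$. The others, divided by $N$, are $L^2$-Lipschitz on bounded profiles, uniformly in $M$. It remains to estimate probabilities under the uniform measure $P_0$ on spins. Let $\epsilon$ be small.

For a block $x$ and $z_x\in\mathbb R^M$, Chernoff's bound and (2.2) give
$$-\ell^{-1}\ln P_0[|m(x)-z_x|\le\epsilon]\ge\sup_h\{h\cdot z_x-\psi(h)-2\epsilon|h|\}=\min_{|z'-z_x|\le2\epsilon}\psi^*(z').$$
All profiles are covered by $(C/\epsilon)^{M|I|/\delta}=e^{o(N)}$ products of such balls. Letting $\epsilon\downarrow0$ after $\gamma\downarrow0$ proves (i).

For (ii), replace $z$ by its block averages $z_x$. They converge to $z$ in $L^2$, and by convexity $\int\psi^*$ does not increase. Since $\psi\le\psi_x+\epsilon|\cdot|$, there is $z'_x$ with $|z'_x-z_x|\le\epsilon$ and $\psi_x^*(z'_x)\le\psi^*(z_x)$.

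By convex duality, $\ell\psi_x^*(z'_x)$ is the least relative entropy of a product measure on the spins of $x$ with mean overlap $z'_x$. Let $P_1$ be the product of these minimizers. Its relative entropy $S$ is at most $N\int_I\psi^*(z)$. Under $P_1$, each block overlap has total variance at most $M/\ell$. So the event $\mathcal A=\{\|m-z'\|_{L^2(I)}\le\epsilon\}$ has $P_1(\mathcal A)\to1$. The entropy inequality $\ln P_0(\mathcal A)\ge-(S+\ln2)/P_1(\mathcal A)$ finishes the proof. ♢

Let $\mathcal B(p,p')$ be the event that the first and last cells of an interval have labels $p$ and $p'$.

**Corollary 3.3:** *There is $c_1=c_1(\beta)>0$ such that the following hold on $\Omega$ for every fixed $\zeta$.*

*(i) For a cell $u$ and $p\in\mathcal P$, both $\ln Z_u$ and $\ln Z_u(\text{label }p)$ are $o(N)$, while $Z_u(\text{label }0)\le e^{-c_1\zeta^2N}$.*

*(ii) If $|I|\ge2$, then $Z_I(\text{all interior integers are broken})\le e^{-c_1\zeta^2N|I|}$. If $|I|$ is bounded, then $Z_I(\text{some interior integer is broken})\le e^{-c_1\zeta^2N}$.*

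*(iii) Let $p,p'\in\mathcal P$ with $p'\ne\pm p$. If $|I|$ is bounded, then $Z_I(\mathcal B(p,p'))\le e^{-N(\tau-C\zeta^2)}$. There is $R_0=R_0(\zeta)$ such that $Z_I(\mathcal B(p,p'))\ge e^{-N(\tau+C\zeta^2)}$ when $|I|=R_0$.*

**Proof:** Part (i), and part (ii) for $|I|=2$, follow from (3.1) and Lemma 3.2 with $\rho=\zeta/2$. For longer intervals, cut into pairs of cells and single cells.

For the upper bound in (iii), take $\rho=\zeta$ and extend each competing profile by $p$ and $p'$. This adds at most $C\zeta^2$ to $\mathcal F$. For the lower bound, apply Lemma 3.2(ii) to a profile of cost at most $\tau+\zeta^2$. Since $\tau_M$ converges monotonically, finitely many such profiles serve all $M$. ♢

## 4. The free energy of a single phase

Define
$$\mathcal C^\mu=\Big\{\sigma:\int_um^\mu\ge a/2\text{ for every cell }u\subset I\Big\},\qquad F^\mu(I)=\ln Z_I(\mathcal C^\mu).$$
In the variables $\xi_i^\mu\sigma_i$, this constraint does not involve the disorder. Section 5 relies on that fact. The only labels compatible with $\mathcal C^\mu$ are $0$ and $ae^\mu$. The *restricted measure* is the probability on $\mathcal C^\mu$ with weights proportional to $e^{\beta\mathcal E_I}$.

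**Proposition 4.1:** *The following hold on $\Omega$, uniformly over intervals in $\mathcal W$.*

*(i) Under the restricted measure, all cells have $\zeta$-label $ae^\mu$ with probability at least $1-e^{-c\zeta^2N}$.*

*(ii) For a cell $u$, $F^\mu(u)=o(N)$. For adjacent intervals, $F^\mu(I\cup I')=F^\mu(I)+F^\mu(I')+o(N)$.*

**Proof:** Suppose a cell $u$ has $\zeta$-label $0$, and let $\zeta'<\zeta$. Let $\Gamma$ be the maximal run of cells around $u$ with $\zeta'$-label $0$. Let $Z'$ be the product of the restricted partition functions of the components of $I\setminus\Gamma$, with the cells adjacent to $\Gamma$ required to have $\zeta'$-label $ae^\mu$. By cutting and Corollary 3.3(i), the configurations with given $(u,\Gamma)$ have weight at most
$$Z'\exp\big(-c_1\zeta^2N-c_1\zeta'^2N(|\Gamma|-1)+o(N)|\Gamma|\big).$$
Now fill $\Gamma$ instead with cells labelled $ae^\mu$ at an arbitrarily small accuracy. Gluing gives
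$$Z_I(\mathcal C^\mu)\ge Z'\exp\big(-C\zeta'^2N-o(N)|\Gamma|\big).$$
Choose $\zeta'$ with $C\zeta'^2\le c_1\zeta^2/2$, and sum over the polynomially many pairs $(u,\Gamma)$. This proves (i).

The first claim in (ii) follows from Corollary 3.3(i). In the second, cutting gives the upper bound. Part (i) and gluing give the lower bound with error $C\zeta^2N$, and $\zeta$ is arbitrary. ♢

We always have $|F^\mu(I)|\le N^C$, so (ii) also holds for the means, which do not depend on $\mu$. For integers $t$ put
$$\hat F^\mu=F^\mu-\mathbb EF^\mu,\qquad\bar e(t)=\mathbb EF^\mu((-N^3,t]),\qquad X^\mu(t)=\frac{\hat F^\mu((-N^3,t])}{\tau N}.$$
Interpolate $X^\mu$ linearly, and extend it by constants outside $\mathcal W$. On $\Omega$, for $I=(s,t]$,
$$\hat F^\mu(I)=\tau N\big(X^\mu(t)-X^\mu(s)\big)+o(N),\qquad\mathbb EF^\mu(I)=\bar e(t)-\bar e(s)+o(N).\tag{4.1}$$
In particular, the increments of $X^\mu$ and of $\bar e/N$ over one cell are $o(1)$.

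## 5. Fluctuations of the free energy

### 5.1. The quadratic approximation

Let $K_I$ be the restriction of $K$ to $I$, and define
$$G_I=K_I(1-\kappa K_I)^{-1},\qquad Q^\mu(I)=\beta a^2\sum_{\nu\ne\mu}\sum_{i<j}(G_I)_{ij}\,\xi_i^\mu\xi_i^\nu\xi_j^\mu\xi_j^\nu.$$
Let $I^\circ$ be $I$ without its end cells.

**Proposition 5.1:** *Fix $\epsilon>0$. For all $\mu$, all $I\subset\mathcal W$ and $2\le q\le\ln^2N$,*
$$\|\hat F^\mu(I)\|_q\le C\sqrt q\,\big(\sqrt{M|I|}+N^{3/4}\big),\tag{5.1}$$
$$\|\hat F^\mu(I)-Q^\mu(I^\circ)\|_q\le C\sqrt q\,\big(\epsilon\sqrt{M|I|}+N^{3/4}\big).\tag{5.2}$$

For the proof take $\mu=1$. The map $(\xi_i,\sigma_i)\mapsto(\xi_i^1\xi_i,\xi_i^1\sigma_i)$ preserves $m$, $\mathcal E_I$ and $\Omega$. We may therefore assume $\xi_i^1\equiv1$, the other entries remaining independent signs. Write $\langle\cdot\rangle$ for the restricted measure. For $i\in I^\circ$ put $h_i=(A\sigma)_i$ and $\chi_i=\sigma_i-\tanh\beta h_i$. The next lemma uses an argument familiar from Chatterjee's work on pseudolikelihood [C].

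**Lemma 5.2:** *On $\Omega$, if $\varphi$ does not depend on $\sigma_j$, then $|\langle\chi_j\varphi\rangle|\le Ce^{-cN}\|\varphi\|_\infty$. Moreover $\langle\|B\chi\|^2\rangle\le C\|B\|_F^2$ for every matrix $B$ not depending on $\sigma$.*

**Proof:** Given the other spins, $\chi_j$ has mean zero whenever both values of $\sigma_j$ satisfy the constraint. This is the case if all cells have $a/4$-label $ae^1$. So Proposition 4.1(i) gives the first claim.

For $k\ne j$, Taylor's formula gives
$$\chi_k=\big[\sigma_k-\tanh\beta(h_k-A_{kj}\sigma_j)\big]-\beta A_{jk}\sigma_j\operatorname{sech}^2(\beta h_k)+O(A_{jk}^2).$$
The bracket does not depend on $\sigma_j$. Hence
$$\langle\chi_j\chi_k\rangle=-\beta\big\langle\chi_j\sigma_jA_{jk}\operatorname{sech}^2(\beta h_k)\big\rangle+O(A_{jk}^2)+O(e^{-cN}).$$
As a matrix, the first term is an average of copies of $A$ multiplied on both sides by bounded diagonal matrices. Its norm is at most $C\|A\|\le C$. The second term has absolute row and column sums at most $C\|A\|^2$. The third is negligible, because the matrix has polynomial size. Finally $\langle\chi_j^2\rangle\le4$. Thus $\|\langle\chi\chi^T\rangle\|\le C$, which is the second claim. ♢

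**Proof of Proposition 5.1:** We may take $\epsilon$ small, with $1/\epsilon$ an integer. In Steps 1 and 2 we work on $\Omega$. For a sequence $y$ on $I^\circ$, write $\|y\|$ for its $\ell^2$ norm and $[y]=\langle\|y\|^2\rangle^{1/2}$. Such sequences are extended by zero.

*Step 1: linear response.* On $I^\circ$ put
$$\bar v=\bar KU^*\sigma-ae^1,\qquad v=K(\xi\sigma)-ae^1=\bar v+E\sigma,\qquad w=\tanh\beta h-a.$$
Then $w=g(U\bar v+D\sigma)$, where $g(t)=\tanh\beta(a+t)-a$. The function $g$ is $\beta$-Lipschitz, and $|g(t)-\kappa t|\le C\min(|t|,t^2)$.

Apply Proposition 4.1(i) with $\zeta=\epsilon^2$. Outside an event of exponentially small restricted probability,
$$\max_i|\bar v_i|\le2\epsilon^2,\qquad\max_i|v_i|\le3\epsilon^2.\tag{5.3}$$
All our sequences have polynomially bounded norms, so that event contributes $o(1)$ to each estimate below.

For every $b\ge0$ we have $\min(|t|,t^2)\le b|t|+(|t|-b)_+$. Use this on each block with $t=\xi_i\cdot\bar v_i$ and $b=4|\bar v_i|/\epsilon$, recalling that $\bar v$ is constant on blocks. By (2.1), (2.3) and (5.3),
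$$[w-\kappa U\bar v]\le C\epsilon[\bar v]+\beta[D\sigma]+1.\tag{5.4}$$

On $I$ write $\sigma=a\mathbf 1+w+\chi+\sigma^\partial$. Here $\sigma^\partial$ is supported on the end cells and has norm at most $C\sqrt N$. Put
$$\rho=\|D\mathbf 1\|+\|E\mathbf 1\|+\sqrt{\delta M|I|}+\sqrt N.$$
By (2.4) and Lemma 5.2, $[D\sigma]+[E\sigma]\le C\delta[w]+C\rho$. Inserting this in (5.4) and using $\delta\to0$ gives
$$[w]\le C[\bar v]+C\rho,\qquad[w-\kappa U\bar v]+[E\sigma]\le C\epsilon[\bar v]+C\rho.\tag{5.5}$$

Let $\hat\xi_i=\xi_i-e^1$ and $v^0=aK_{I^\circ}\hat\xi$. On $I^\circ$ we have $a\bar KU^*\mathbf 1-ae^1=aK\hat\xi-aE\mathbf 1$. This differs from $v^0$ by at most $C\rho$ in norm, because $y\mapsto K(\xi y)$ is a bounded operator and the end cells contain at most $2N$ sites. Now insert the decomposition of $\sigma$ in the definition of $\bar v$. Using (5.5), $\|U^*U\bar v-\bar v\|\le\epsilon\|\bar v\|$ and $\|K-\bar K\|\le C\delta$, we obtain
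$$(1-\kappa K_{I^\circ})\bar v=v^0+\bar KU^*\chi+y,\qquad[y]\le C\epsilon[\bar v]+C\rho.\tag{5.6}$$

Each column of $\bar KU^*$ has squared norm at most $\gamma M$, so Lemma 5.2 gives $[\bar KU^*\chi]\le C\sqrt{M|I|}$. Also $\|(1-\kappa K_{I^\circ})^{-1}\|\le(1-\kappa)^{-1}$. For small $\epsilon$, (5.5) and (5.6) therefore imply
$$[\bar v]+[v]+[w]\le CS,\qquad S=\|v^0\|+\sqrt{M|I|}+\rho.\tag{5.7}$$
Take the thermal average of (5.6). Since $\langle\chi\rangle$ is exponentially small,
$$\big\|\langle v\rangle-aG_{I^\circ}\hat\xi\big\|\le C(\epsilon S+\rho).\tag{5.8}$$

*Step 2: the gradient.* Write $F=F^1(I)$ and $Q=Q^1(I^\circ)$. Let $\nu\ge2$ and $i\in I^\circ$. Flipping $\xi_i^\nu$ leaves the constraint unchanged and changes $\mathcal E_I$ by $-2\xi_i^\nu\sigma_iv_i^\nu$. Since $|v_i^\nu|\le1$,
$$\nabla_{i\nu}F=-\tfrac12\xi_i^\nu\ln\big\langle e^{-2\beta\xi_i^\nu\sigma_iv_i^\nu}\big\rangle=\beta\langle\sigma_iv_i^\nu\rangle+O\big(\langle(v_i^\nu)^2\rangle\big).$$
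By (5.3) and (5.7), the remainder has $\ell^2$ norm over $(i,\nu)$ at most $C\epsilon S+1$. In the main term substitute $\sigma_i=a+w_i+\chi_i$. The term with $w_i$ obeys the same bound as the remainder. The term with $\chi_i$ is exponentially small by Lemma 5.2, because $v_i$ does not depend on $\sigma_i$.

If $i$ lies in an end cell, the same exact formula holds with $v_i^\nu$ replaced by the $\nu$-th coordinate of
$$\sum_{j\in I,\,j\ne i}\big(K_{ij}+\theta_i\ell^{-1}\mathbb 1_{\{j\in x(i)\}}\big)\xi_j\sigma_j,$$
for a deterministic $\theta_i\in[0,1]$. By (2.1) this vector has norm at most $C$. So the end cells contribute at most $CN$ to $|\nabla F|^2$.

Finally, $\nabla_{i\nu}Q=\beta a^2\sum_{j\ne i}(G_{I^\circ})_{ij}\xi_j^\nu$. Since $0\le(G_{I^\circ})_{ii}\le C\gamma$, the omitted diagonal terms have total norm at most $C\rho$. With (5.8) we conclude that, on $\Omega$,
$$|\nabla F|\le CS,\qquad|\nabla(F-Q)|\le C(\epsilon S+\rho).\tag{5.9}$$

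*Step 3: moments.* Both $\|v^0\|^2$ and $\|D\mathbf 1\|^2+\|E\mathbf 1\|^2$ are sums over cells of nonnegative polynomials of degree at most four in $\xi$. Terms whose cell indices differ by at least three are independent. By orthogonality of monomials, each term has mean at most $\lambda$, where $\lambda=M$ in the first case and $\lambda=N\gamma^2(M^2+C\ell M)\le C\delta M$ in the second.

By (H2), each sum has variance at most $C\lambda^2|I|$. By (H2) again, its $L^q$ norm is at most
$$\lambda|I|+Cq^2\lambda\sqrt{|I|}\le2\lambda|I|+Cq^4\lambda\le2\lambda|I|+N^{3/2}.$$
Hence $\|\rho\|_q\le C(\sqrt{\delta M|I|}+N^{3/4})$ and $\|S\|_q\le C(\sqrt{M|I|}+N^{3/4})$.

Off $\Omega$ the gradients are at most $N^C$, which contributes at most $N^Ce^{-N^{1/3}/q}=o(1)$ to their $L^q$ norms. Since $\mathbb EQ=0$, (H3) and (5.9) prove the proposition. ♢

### 5.2. The effective random field

**Corollary 5.3:** *For fixed $\lambda>0$ and every interval $V\subset\mathcal W$,*
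$$\mathbb P\Big[\max_\mu\operatorname{osc}_VX^\mu>\lambda\Big]\le CM^{1-c\lambda^2\mathcal L/|V|}+N^{-10}.$$

**Proof:** Put $b=\lambda\tau N/7$ and $q=\min\{\ln^2N,\ c\lambda^2N^2/(M|V|)\}$. Note that $N^2/M\ge c\mathcal L\ln M$. If $q<2$ the claim is trivial. Otherwise (5.1) and Markov's inequality give $\mathbb P[|\hat F^\mu(I)|>b]\le e^{-q}$ for all $I\subset V=(s,t]$.

We use Ottaviani's argument. Let $r$ be the first integer in $V$, if any, with $|\hat F^\mu((s,r])|>3b$. Given $r$, the disorder in $(r,t]$ still has its original law. On $\Omega$, if also $|\hat F^\mu((r,t])|\le b$, then $|\hat F^\mu(V)|>b$ by Proposition 4.1(ii). Therefore
$$\mathbb P[r\text{ exists}]\,(1-e^{-q})\le e^{-q}+\mathbb P[\Omega^c].$$
If no such $r$ exists, then $\operatorname{osc}_VX^\mu\le\lambda$ on $\Omega$, by (4.1). Sum over $\mu$. ♢

Put $W_\gamma^\mu(t)=X^\mu(\mathcal Lt)-X^\mu(0)$. Cover $[-T,T]$ by $O(T/b)$ intervals of length about $b$. For fixed $\lambda$, the resulting bound $(CT/b)M^{1-c\lambda^2/b}$ tends to zero as $b\downarrow0$, uniformly in $M\ge3$. So the processes $W_\gamma^\mu$ are asymptotically equicontinuous in probability, simultaneously in $\mu$.

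**Proposition 5.4:** *(i) If $M$ is fixed, then $W_\gamma$ converges in law, locally uniformly, to*
$$W^\mu=\sqrt{2/\ln M}\,\big(B^\mu+B^0/\sqrt{M-2}\big),$$
*where $B^0,\dots,B^M$ are independent standard two-sided Brownian motions.*

*(ii) If $M\to\infty$, then for every $T$, in probability,*
$$\sup_{-T\le s\le t\le T}\Big|\max_\mu\big(W_\gamma^\mu(t)-W_\gamma^\mu(s)\big)-2\sqrt{t-s}\Big|\to0.$$

**Proof:** By equicontinuity it suffices to treat fixed times. Let $I=(\lfloor\mathcal Ls\rfloor,\lfloor\mathcal Lt\rfloor]$, so that $M|I|=O(N^2/\ln M)$. With $q=2\ln M$ we have $\mathbb E\max_\mu|Y^\mu|\le\sqrt e\max_\mu\|Y^\mu\|_q$ for any random vector $Y$. Thus (5.2) gives
$$\mathbb E\max_\mu|\hat F^\mu(I)-Q^\mu(I^\circ)|=o(N).$$

Divide $I^\circ$ into intervals $I_1,\dots,I_n$ of length $n_0=\lfloor\sqrt N\rfloor$ and a shorter remainder. Then $n\ge N^{1/3}$. The resolvent identity gives
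$$\Big\|G_{I^\circ}-\bigoplus_kG_{I_k}\Big\|_F^2\le C\Big\|K_{I^\circ}-\bigoplus_kK_{I_k}\Big\|_F^2\le C(n+n_0).$$
So $Q^\mu(I^\circ)-\sum_kQ^\mu(I_k)$ has variance $O(M(n+n_0))=O(N^{3/2})$. By (H2), its maximum modulus over $\mu$ is also $o(N)$ in mean. By (4.1), the increment of $W_\gamma^\mu$ thus equals $(\tau N)^{-1}\sum_kQ^\mu(I_k)$, up to an error that tends to zero in probability uniformly in $\mu$.

The vectors $Q(I_k)$ are i.i.d. The monomials in their definition are orthonormal for distinct pairs $(\{\mu,\nu\},\{i,j\})$. Hence
$$\mathbb E\,Q^\mu(I_1)Q^\nu(I_1)=\big((M-2)\mathbb 1_{\{\mu=\nu\}}+1\big)\,\beta^2a^4\sum_{i<j}(G_{I_1})_{ij}^2.$$
We have $\operatorname{tr}G_{I_1}^2=\sum_{k\ge2}(k-1)\kappa^{k-2}\operatorname{tr}K_{I_1}^k$. The Riemann sums $n_0^{-1}\operatorname{tr}K_{I_1}^k$ lie in $[0,1]$ and tend to $J^{*k}(0)$. The diagonal entries of $G_{I_1}$ contribute $O(\gamma n_0)$. The covariance is therefore
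$$\big((M-2)\mathbb 1_{\{\mu=\nu\}}+1\big)\,(\varsigma^2+o(1))\,n_0.$$

Each $Q^\mu(I_k)$ is quadratic in the independent signs $\xi_i^\mu\xi_i^\nu$, $\nu\ne\mu$. By (H2), after normalization it has a uniformly bounded exponential moment. By (1.1), $(M-2)\varsigma^2\mathcal L/(\tau N)^2=2/\ln M$.

Part (i) now follows from Lyapunov's central limit theorem and the independence of disjoint intervals. For (ii), (H4) replaces the sum by a Gaussian vector. Its common component tends to zero, and its independent components have variance $(2+o(1))(t-s)/\ln M$. The maximum of $M$ independent standard Gaussians is $(1+o(1))\sqrt{2\ln M}$ in probability, which gives the limit $2\sqrt{t-s}$. ♢

## 6. Localization of the Gibbs measure

### 6.1. Reduction to a variational problem

A *path* is a right-continuous map $\omega:\mathbb R\to\{1,\dots,M\}$ with finitely many jumps in bounded sets. We say that $\sigma$ *follows $\omega$ on $V$*, with accuracy $\zeta$ and width $R$, if every integer $t\in V$ at distance more than $R$ from the jumps of $\omega$ is $\zeta$-unbroken, with label $\pm ae^{\omega(t)}$. In particular, the sign is constant between successive jump regions.

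For continuous functions $X^1,\dots,X^M$, put
$$\mathcal H_{[s,t]}(\omega)=\int_s^tdX^{\omega(r)}(r)-\#\{\text{jumps of }\omega\text{ in }[s,t]\}.$$
The integral is the sum of the increments over the intervals on which $\omega$ is constant. A path is *$\epsilon$-optimal on $[s,t]$* if no modification on $[s,t)$ increases $\mathcal H_{[s,t]}$ by more than $\epsilon$. This property passes to subintervals. It is unaffected by adding the same function to every $X^\mu$.

Suppose $[s,t]$ splits into $k$ intervals on which every $X^\mu$ oscillates by at most $\lambda$. Then a path with $n$ jumps in $[s,t]$ satisfies
$$|\mathcal H_{[s,t]}(\omega)+n|\le(n+k)\lambda.\tag{6.1}$$
If $k=1$ and $\lambda=1/8$, a $1/4$-optimal path has at most one jump in $[s,t]$. Indeed, $n\ge2$ gives $\mathcal H\le-13/8$, while keeping the value $\omega(s-)$ until $t$ gives $\mathcal H\ge-9/8$.

**Proposition 6.1:** *Fix $\zeta$, $\epsilon$ and $k$. There are $R$ and $c'>0$ with the following property. Let $\xi\in\Omega$, and let $V\subset(-N^3/2,N^3/2]$ have length at least $\sqrt N$. Suppose $V$ splits into $k$ intervals on which every $X^\mu$ oscillates by at most $1/8$. Then, with $\mathcal G$-probability at least $1-e^{-c'N}$, $\sigma$ follows on $V$, with accuracy $\zeta$ and width $R$, a path with integer jumps that is $\epsilon$-optimal on $\overline V$.*

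**Proof:** Unless stated otherwise, labels refer to an accuracy $\zeta'<\zeta$ that is chosen at the end.

*Step 1: removing the exterior.* By (2.6), the conditional law of the spins in an interval $\Gamma$, given the others, has weights $e^{\beta\mathcal E_\Gamma+O(N)}$. By Proposition 4.1(ii), $Z_\Gamma\ge e^{-o(N)|\Gamma|}$. So by Corollary 3.3(ii), if $|\Gamma|=R_1(\zeta')$ is large, all its interior integers are broken with probability at most $e^{-N}$.

We may thus assume that $V\subset I=(t_-,t_+]$, where $t_\pm$ are unbroken and within $R_1$ of $V$. Fix $t_\pm$ and their labels $p_\pm$, with pattern indices $\mu_\pm$. There are only polynomially many choices.

In a large volume with free boundary conditions, the computation leading to (2.6) gives
$$-\beta H=\Psi_-+\beta\mathcal E_I+\Psi_+-NB_{t_-}-NB_{t_+}+O(\delta N).$$
Here $\Psi_-$ and $\Psi_+$ are even functions of the spins to the left and to the right of $I$. By evenness, the right exterior has the same weight whether its first cell has label $p_+$ or $-p_+$. Passing to infinite volume, we get for $\mathcal A\subset\mathcal B(p_-,p_+)$
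$$\mathcal G[\mathcal A,\ t_\pm\text{ unbroken}]\le e^{C\zeta'^2N}\,\frac{Z_I(\mathcal A)}{Z^*},\qquad Z^*=\max_\pm Z_I(\mathcal B(p_-,\pm p_+)).\tag{6.2}$$

*Step 2: a lower bound for $Z^*$.* Call a path admissible if it equals $\mu_-$ before $t_-$ and $\mu_+$ from $t_+$ on. Let $\mathcal H=\mathcal H_{\overline I}$, let $\mathcal H^*$ be its supremum over admissible paths, and put $\Delta(\omega)=\mathcal H^*-\mathcal H(\omega)$. Increments of $X$ over bounded lengths are $o(1)$, so (6.1) holds on $I$ with $\lambda=1/6$. An admissible path with $n$ jumps therefore satisfies
$$n+1\le C_k+2\Delta(\omega).\tag{6.3}$$

Take a path with $\Delta\le\zeta'^2$. It has boundedly many jumps. Move them by bounded distances, so that they become the right endpoints of disjoint intervals of length $R_0(\zeta')$ in $I$. This changes $\mathcal H$ by $o(1)$. Use Corollary 3.3(iii) on these intervals and Proposition 4.1(i) on the stretches between them, and glue. With $\bar e_I=\bar e(t_+)-\bar e(t_-)$, (4.1) gives
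$$\ln Z^*\ge\bar e_I+\tau N\mathcal H^*-C_k\zeta'^2N.\tag{6.4}$$

*Step 3: contours.* Let $\sigma\in\mathcal B(p_-,p_+)$. A *contour* is a maximal subinterval of $I$, with at least two cells, whose interior integers are all broken. Its end cells have nonzero labels. Each remaining stretch has a constant nonzero label, which matches the adjacent ends of contours.

A contour is *changing* if its end labels belong to different patterns. Let $\omega$ be the admissible path that makes the corresponding jump at the right endpoint of each changing contour. Choose $R$ with $c_1\zeta'^2R\ge2(\tau_3+1)$. A contour is *defective* if it is longer than $R$, or if it is not changing and has a $\zeta$-broken interior integer. If no contour is defective, then $\sigma$ follows $\omega$ on $V$ with accuracy $\zeta$ and width $R$. If $\Delta(\omega)\le\epsilon$, then $\omega$ is $\epsilon$-optimal on $\overline V$.

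Corollary 3.3 bounds the weight of a contour $\Gamma$ by $e^{-N\cdot\text{cost}}$, where the cost is at least:

* $c_1\zeta'^2|\Gamma|$ in every case;
* $\tau+1+\frac12c_1\zeta'^2|\Gamma|$ if $|\Gamma|>R$;
* $\tau-C\zeta'^2$ if $|\Gamma|\le R$ and $\Gamma$ is changing;
* $c_1\zeta^2$ if $|\Gamma|\le R$ and $\Gamma$ is defective.

Let $\mathcal A$ be a class of configurations with prescribed contours, end labels and set of defective contours. Suppose there are $j$ contours, $n$ of them changing. Let $d=1$ if some contour is defective, and $d=0$ otherwise.

Cut at the ends of all contours. By spin-flip symmetry, a stretch $I'$ with label $\pm ae^\mu$ has weight at most $e^{F^\mu(I')}$. By (4.1), these free energies add up to
$$\bar e_I+\tau N\int_IdX^\omega+o(N)\Big(1+\sum_\Gamma|\Gamma|\Big).$$
The contour costs absorb the error terms proportional to $|\Gamma|$, and we obtain
$$\ln Z_I(\mathcal A)\le\bar e_I+N\big[\tau\mathcal H(\omega)+C\zeta'^2(n+1)-c\zeta'^2j-c\zeta^2d\big].$$
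By (6.2)–(6.4), the probability in (6.2) is then at most
$$\exp N\big[-(\tau-C\zeta'^2)\Delta(\omega)+C_k\zeta'^2-c\zeta^2d-c\zeta'^2j\big].$$
The constants here do not depend on $\zeta'$. For small $\zeta'$, the bound is at most $e^{-2c'N-c\zeta'^2Nj}$ whenever $d=1$ or $\Delta(\omega)>\epsilon$. There are at most $N^{Cj}$ classes with $j$ contours. Summing over classes and over $t_\pm,p_\pm$ proves the proposition. ♢

### 6.2. Short intervals

**Theorem 6.2:** *Fix $\zeta$. There are $R$ and $c'>0$ such that the following holds for every interval $V$ with $|V|\le\mathcal L$. Outside a set of disorders of probability at most*
$$CM^{1-c\mathcal L/|V|}+N^{-9},$$
*with $\mathcal G$-probability at least $1-e^{-c'N}$, the configuration follows on $V$ a path with at most one jump, with accuracy $\zeta$ and width $R$.*

**Proof:** Translate $V$ to the origin, and let $V'$ be its $\lceil\sqrt N\rceil$-neighbourhood. Either $|V'|\le2|V|$ or $\mathcal L/|V'|\ge N^{1/3}$. Apply Corollary 5.3 to $V'$ with $\lambda=1/8$, and then Proposition 6.1 with $k=1$ and $\epsilon=1/4$. By the remark after (6.1), the resulting path has at most one jump in $V'$. Continue it by constants outside $V'$. ♢

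**Remark:** If $\gamma M\ln M$ is bounded and $\gamma|V|\to0$, then $\mathcal L\ln M/|V|\gg\ln N$. The exceptional probabilities are then summable along $\gamma=2^{-n}$. This gives the almost sure one-jump statement of [BGP], with a jump of bounded width at each fixed accuracy.

### 6.3. The scaling limit

Paths *converge* to $\omega$ if, on every bounded interval whose endpoints are not jumps of $\omega$, they eventually take the same sequence of values as $\omega$ and their jump positions converge. A *ground state* is a path that is $0$-optimal on every bounded interval. By Proposition A.1, the fields $\sqrt{2/\ln M}\,B^\mu$, $\mu\le M$, almost surely have a unique ground state $\omega^*$. It has infinitely many jumps in both directions.

**Theorem 6.3:** *Let $\beta>1$ and $\gamma M\to0$, with $M\ge3$ fixed or $M\to\infty$. Let $R_\gamma\to\infty$ arbitrarily slowly. There are $\zeta_\gamma\to0$ and paths $\omega_\gamma=\omega_\gamma(\xi,\sigma)$ with the following properties. For every $T$, with $\mathbf P$-probability tending to one, $\sigma$ follows $\omega_\gamma(\cdot/\mathcal L)$ on $[-T\mathcal L,T\mathcal L]$, with accuracy $\zeta_\gamma$ and width $R_\gamma$. Moreover:*

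*(i) If $M$ is fixed, then $\omega_\gamma$ converges in law to $\omega^*$. For two independent samples from the same $\mathcal G[\xi]$, the pair of paths converges in law to $(\omega^*,\omega^*)$.*

*(ii) If $M\to\infty$, the point process of jumps of $\omega_\gamma$ converges in law to $\mathbb Z+\Theta$, with $\Theta$ uniform on $[0,1]$.*

**Proof:** We may assume $R_\gamma\le\sqrt N$, so that $R_\gamma=o(\mathcal L)$. Fix a large integer $j$. By equicontinuity there is $k$ such that, for small $\gamma$, the hypothesis of Proposition 6.1 holds on an interval containing $[-j\mathcal L,j\mathcal L]$ with probability at least $1-1/j$. Apply that proposition with $\zeta=\epsilon=1/j$. Then let $j=j(\gamma)\to\infty$ slowly enough that the estimates remain valid and the width is at most $R_\gamma$. After rescaling, this yields paths $\omega_\gamma$ that are followed by $\sigma$ and are $1/j$-optimal for $W_\gamma$ on $[-j,j]$, with probability tending to one.

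For (i), combine Proposition 5.4(i), Skorokhod's representation and the stability statement in Proposition A.1. The common term $B^0$ does not affect optimality. The paths of two samples are nearly optimal for the same $W_\gamma$, so they have the same limit.

For (ii), fix a large $T$. By (6.1) and equicontinuity, the number of jumps in $[-T,T]$ is tight. Errors $o(1)$ below are in probability, and we use Proposition 5.4(ii) throughout.

Suppose $\omega_\gamma$ is constant on a subinterval of length $9$. Its integral there is at most $6+o(1)$. Choosing the best pattern on each of nine unit pieces gives $18+o(1)$ and adds at most ten jumps. This contradicts near optimality. So the first and last jumps in $[-T,T]$ are a distance $b\ge2T-18$ apart.

Let $t_1,\dots,t_n$ be the gaps between successive jumps in $[-T,T]$, so that $\sum_it_i=b$. Between the first and last jumps, compare with the path that uses the best pattern on each of $k=\lfloor b\rfloor$ equal pieces. Near optimality gives
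$$\sum_i(2\sqrt{t_i}-1)\ge k\big(2\sqrt{b/k}-1\big)-o(1).$$
Since $2\sqrt t-1=t-(\sqrt t-1)^2$, this becomes
$$\sum_i(\sqrt{t_i}-1)^2\le(\sqrt b-\sqrt k)^2+o(1)\le\frac1{4k}+o(1).$$
As $T$ is arbitrary, the jump processes are tight and every limit is a random translate of $\mathbb Z$.

It remains to find the law of the translation. In $[-T\mathcal L,T\mathcal L]$, every $\zeta_\gamma$-broken integer is within $R_\gamma$ of a jump of $\omega_\gamma(\cdot/\mathcal L)$. Since the gaps are of order $\mathcal L$, every jump is within $R_\gamma+2$ of a broken integer. The law of the set of broken integers is invariant under integer translations. Hence every limit law is invariant under all real translations, and $\Theta$ is uniform. ♢

**Corollary 6.4:** *Let $\beta>1$, $M\ge3$ and $\gamma M\to0$. Fix $\zeta$, and let $V=V_\gamma$ be deterministic intervals. Under $\mathbf P$:*

*(i) If $|V|/\mathcal L\to0$, then all cells of $V$ have the same nonzero label with probability tending to one.*

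*(ii) If $|V|/\mathcal L\to\infty$, the number of changes of pattern among the nonzero labels in $V$ tends to infinity in probability.*

*(iii) If $M\to\infty$ and $|V|/\mathcal L\to t$, the probability of the event in (i) tends to $(1-t)_+$.*

**Proof:** Translate $V$ to the origin. Every subsequence has a further subsequence on which $M$ is constant or diverges, and there Theorem 6.3 applies. By uniqueness $\omega^*$ is stationary, so it almost surely has no jump at $0$. This gives (i). Both limits have infinitely many jumps on each half-line, which gives (ii). Part (iii) follows from the uniform law of $\Theta$. ♢

## 7. Conclusions and open questions

The domain length is of order $\gamma^{-2}/(\gamma M\ln M)$ sites. It agrees with the scale predicted in [BGP] only when $\gamma M\ln M$ is of order one, and it is much larger for smaller $M$.

If instead $\gamma M\to0$ but $\gamma M\ln M\to\infty$, then $\mathcal L=o(\gamma^{-1})$. By Theorem 6.3(ii), an interval of length $3\mathcal L$ then contains two well-separated jumps with probability tending to one. So Theorem 6.15 of the preprint version of [BGP] cannot hold as stated in this range. The concentration estimate used there (Corollary 5.3 of [BGP]) concerns one boundary condition at a time, and applying it to all patterns costs the factor $\ln M$. I have not compared the journal version.

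Several questions remain open here. The theorems locate the patterns but do not describe their relative signs. For $M\to\infty$ they do not say whether the shift $\Theta$ is determined by the disorder. It is natural to ask whether $\tau_M=\tau_2$ for all $M$. Finally, for a fixed positive load $\gamma M$, the linearization in Section 5 would need corrections, and the constant in (1.1) should change.

## Appendix A: The Brownian ground state

**Proposition A.1:** *Let $M\ge2$ be fixed, and let $W^1,\dots,W^M$ be independent two-sided Brownian motions of equal positive variance. Almost surely there is a unique ground state $\omega^*$, and it has infinitely many jumps in each direction. Moreover, suppose that $W_n\to W$ locally uniformly and that $\omega_n$ is $\epsilon_n$-optimal for $W_n$ on $[-T_n,T_n]$, with $\epsilon_n\to0$ and $T_n\to\infty$. Then $\omega_n\to\omega^*$.*

**Proof:** *Compactness and existence.* On any compact set, the oscillation of $W_n^\mu$ over sufficiently short intervals is eventually at most $1/8$. By the remark after (6.1), the jumps of $\omega_n$ are uniformly separated there. So every subsequence has a further subsequence converging to some path $\omega$.

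Let $\omega'$ be a modification of $\omega$ on a compact subset of $(s,t)$, where $s$ and $t$ are not jumps of $\omega$. Replacing $\omega_n$ by $\omega'$ on $[s,t)$ and passing to the limit gives $\mathcal H_{[s,t]}(\omega')\le\mathcal H_{[s,t]}(\omega)$. Thus $\omega$ is a ground state. By (6.1), near maximizers of $\mathcal H_{[-n,n]}$ exist, so ground states exist. The stability statement will follow from uniqueness.

*Forced values.* For $k\in\mathbb Z$ consider the event
$$|W^\nu(k+r)-W^\nu(k)-12r\mathbb 1_{\{\nu=1\}}|\le1/4\qquad\text{for all }r\in[0,1]\text{ and all }\nu.$$
On this event every ground state equals $1$ on $[k+\frac13,k+\frac23]$. Otherwise, take a maximal interval $[s,t)\subset[k,k+1)$ that meets this middle third and on which $\omega\ne1$. If it has $j$ interior jumps, its contribution to $\mathcal H$ is at most $(j+1)/2-j\le1/2$. Setting $\omega=1$ there contributes at least $12(t-s)-1/2$. If $k<s$ and $t<k+1$, the change also removes two boundary jumps. In the other case $t-s\ge1/3$, and the change creates at most two. Either way $\mathcal H$ increases by at least $1$, a contradiction.

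These events are independent and have the same positive probability, so they occur infinitely often in both directions. The same holds with pattern $2$ in place of pattern $1$. Hence every ground state has infinitely many jumps in both directions.

*Uniqueness.* Fix half-integers $s<t$ and rationals $s<r<r'<t$. Let $H_\mu$ be the supremum of $\mathcal H_{[s,t]}$ over paths equal to $1$ outside $[s,t)$ and to $\mu$ on $(r,r')$. Then $H_\mu-(W^\mu(r')-W^\mu(r))$ depends only on increments outside $(r,r')$. So for $\mu\ne\nu$ the difference $H_\mu-H_\nu$ has a density. Almost surely it is nonzero for all of these countably many choices.

Two distinct ground states would take different constant values $\mu\ne\nu$ on some rational interval $(r,r')$. Both equal $1$ near suitable forced half-integers $s<r$ and $t>r'$. Both therefore maximize $\mathcal H_{[s,t]}$ with boundary value $1$. This gives $H_\mu=H_\nu$, a contradiction. ♢
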